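\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Planar flows with eddy diffusion]{Global stability and unbounded growth for the two-dimensional Navier--Stokes equations with eddy diffusion in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes equations in $\R^2$ with shear viscosity in one direction only. For the compressible system we prove that small $H^3$ perturbations of a constant state with small summable vorticity generate global solutions, which stay small in $H^{5/2}$ and relax to equilibrium. No symmetry is assumed, and the result also holds for incompressible flows. We then show that, for incompressible flows, smallness in a Sobolev space is not enough. There are smooth compactly supported vorticities, with velocity arbitrarily small in any given $H^m$, for which $\|\nabla\omega(t)\|_{L^2}\ge t^{1/60}$ at all large times. Thus the $H^2$ stability problem in the whole plane has a negative answer. The stability proof combines the hidden dissipation of the pressure--divergence coupling with an entropy bound for the potential vorticity. The growth is caused by a Burgers diffusion wave that persists on a symmetry axis.
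\end{abstract}

\maketitle

\section{Introduction}

Does a fluid at rest remain stable when its shear viscosity acts only horizontally? In three dimensions there are two dissipative directions, and the answer is yes for both incompressible and compressible flows. In the plane a single direction is left. There the question has remained open even for incompressible flows, and for compressible flows the global existence of small solutions is itself at issue. We show that the answer depends on the total amount of vorticity, which Sobolev norms do not control.

We study the compressible system with eddy diffusion (cf.~\cite{BJ,FHWW})
\begin{equation}\label{CNS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\p_1^2u+\lambda\nabla\dv u,
\end{cases}
\qquad x\in\R^2,\ t>0,
\end{equation}
with $(\rho,u)\to(1,0)$ as $|x|\to\infty$. Here $\lambda>0$, $P$ is smooth and $P'(1)=1$. Any positive far-field density, sound speed and shear viscosity can be reduced to these values by a change of units. The incompressible counterpart of \eqref{CNS} is
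\begin{equation}\label{INS}
u_t+u\cdot\nabla u+\nabla p=\p_1^2u,\qquad \dv u=0 .
\end{equation}
In both cases $\omega=\curl u=\p_1u_2-\p_2u_1$ denotes the vorticity.

\medskip
\noindent\textbf{Background and earlier work.}
With full viscosity, the stability of constant states of a compressible fluid goes back to Matsumura and Nishida \cite{MN}; see also Kawashima \cite{Ka}. For eddy diffusion in $\R^3$, Feng, Hong, Wang and Wu \cite{FHWW} proved stability in $H^N$, $N\ge3$, together with decay rates. They observed that the coupling between pressure and divergence dissipates $\nabla\rho$, and that $\dv u$ controls the vertical derivative of the vertical velocity. The remaining terms are then absorbed by anisotropic inequalities which need two dissipative directions. Heat-conducting gases and the half-space are treated in \cite{FHWW2} and \cite{GPWY}. We know of no global result for \eqref{CNS} in $\R^2$.

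Smooth solutions of \eqref{INS} are global because $\omega$ obeys a maximum principle; see \cite{LZZ} for rougher data. The $H^1$ norm of $u$ does not increase. The open problem is whether small data stay small in $H^2$, that is, whether $\nabla\omega$ stays under control. Dong, Wu, Xu and Zhu \cite{DWXZ} proved this on $\mathbb T\times\R$ and singled out $\R^2$ as open. Whole-plane results for fractional horizontal dissipation are given in \cite{WWZ,SWZ}. The closest work is that of Paicu and Zhu \cite{PZ}. They prove $H^2$ stability and decay for \eqref{INS} when the vorticity is small in a weighted space and odd in the dissipative variable. This oddness gives decay faster than the critical rate. Growth of $\nabla\omega$ is known for the Euler equations \cite{KS,CJ}, but to our knowledge no unbounded growth was known for \eqref{INS}.

\medskip
\noindent\textbf{Notations.}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of time. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. With $C_z=z+[0,1)^2$, we set
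\[
\|f\|_{\ell^1L^\infty}=\sum_{z\in\mathbb Z^2}\|f\|_{L^\infty(C_z)},\qquad
\|f\|_*=\int_\R\|f(\cdot,x_2)\|_{L^\infty(\R)}\,dx_2 .
\]
The first norm is finite, for instance, if $|f|\lesssim(1+|x|)^{-s}$ with $s>2$.

Our first result is global stability without symmetry.

\begin{theorem}\label{thm1}
There is $\varepsilon_0>0$ such that, if
\[
\varepsilon:=\|(\rho_0-1,u_0)\|_{H^3}+\|\curl u_0\|_{\ell^1L^\infty}\le\varepsilon_0,
\]
then \eqref{CNS} has a unique global solution with $(\rho-1,u)\in C([0,\infty);H^3)$. For all $t\ge0$,
\begin{gather*}
\|(\rho-1,u)(t)\|_{H^{5/2}}^2+\int_0^t\big(\|\nabla\rho\|_{H^{3/2}}^2+\|(\p_1u,\dv u)\|_{H^{5/2}}^2\big)\,d\tau\lesssim\varepsilon^2,\\
\|\nabla(\rho,u)(t)\|_{H^{3/2}}\lesssim\varepsilon(1+t)^{-1/64},\qquad
\|(\rho-1,u)(t)\|_{H^3}\lesssim\varepsilon(1+t)^{C\varepsilon^2}.
\end{gather*}
The same statement, with $\rho\equiv1$ and $\dv u_0=0$, holds for \eqref{INS}.
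\end{theorem}

The second result shows that the state of rest is unstable for \eqref{INS} in every $H^m$, $m\ge2$.

\begin{theorem}\label{thm2}
There is $\Gamma_0>0$ with the following property. Let $\omega_0\in C_c^\infty(\R^2)$ be odd in $x_2$ and nonnegative for $x_2>0$, with
\[
\p_2\omega_0(0,0)>0,\qquad \Gamma:=\int_{\{x_2>0\}}\omega_0\,dx\ge\Gamma_0 .
\]
Then the solution of \eqref{INS} with initial vorticity $\omega_0$ satisfies
\begin{equation}\label{growth}
\|\p_2\omega(t)\|_{L^2}\ge t^{1/60}\qquad\text{for all sufficiently large }t .
\end{equation}
For every $m\ge0$, $\sigma>1$ and $\varepsilon>0$ there are such data with $\|u_0\|_{H^m}+\|\omega_0\|_{L^\sigma}\le\varepsilon$.
\end{theorem}

Theorem \ref{thm2} answers the $H^2$ stability question negatively, however high the Sobolev norm in which the data are small. It also shows that, for \eqref{INS}, the norm $\ell^1L^\infty$ in Theorem \ref{thm1} cannot be replaced by any $L^\sigma$ norm with $\sigma>1$. Compared with \cite{PZ}, Theorem \ref{thm1} removes the symmetry and includes compressible flows, at the price of one more derivative and of summability in both directions. We prove growth only for the incompressible system. We do not claim that the exponents are optimal.

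\medskip
\noindent\textbf{Strategy of the proof.}
Theorem \ref{thm1} starts from the mechanism of \cite{FHWW}, by which $\nabla\rho$, $\p_1u$ and $\dv u$, and hence $\nabla u_2$, are dissipated. In the plane this does not absorb the convection term. After differentiating in $x_2$ with the mass derivative $\rho^{-1}\p_2$, we are left with a Gronwall coefficient $\|(\rho-1,u)\|_{L^\infty}^2$. For the role of such a coefficient under one-directional viscosity, see \cite{CW}. This coefficient is not expected to be integrable in time, but we prove that
\begin{equation}\label{logintro}
\int_0^t\|(\rho-1,u)\|_{L^\infty}^2\,d\tau\lesssim\varepsilon^2\log(e+t).
\end{equation}
For $\rho$, $u_2$ and the potential part of $u$, this follows from the hidden dissipation. That dissipation also makes the source in the potential vorticity equation integrable in $\ell^1L^\infty$. The solenoidal part of $u_1$ is then controlled by the entropy and moment method of Nash \cite{Na}; see \cite{GW} for entropy methods with full viscosity. By \eqref{logintro} the top norm grows at most like $t^{C\varepsilon^2}$, and interpolation gives decay of the lower norms.

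For Theorem \ref{thm2}, the divergence constraint bounds the pressure on the axis $x_2=0$ by the horizontal dissipation. So $U=u_1|_{x_2=0}$ solves the viscous Burgers equation with an integrable error, and it approaches the diffusion wave of mass $\Gamma$ \cite{Ho}. Since $\p_2u_2=-\p_1U$ on the axis, the expanding part of this wave presses the fluid against the axis. We show that vorticity of average size at least about $t^{-1/2}$ reaches the distance $t^{-\kappa}$ from the axis, where $\kappa=\kappa(\Gamma)$ is explicit. For large $\Gamma$ we have $\kappa>1/2$, which forces growth.

\medskip
\noindent\textbf{Organization.}
Section \ref{S2} contains the calculus inequalities and the entropy bound. Theorem \ref{thm1} is proved in Section \ref{S3}. Section \ref{S4} describes the flow on the symmetry axis, and Section \ref{S5} proves Theorem \ref{thm2}.

\section{Preliminaries}\label{S2}

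We use the Gagliardo--Nirenberg inequalities and the Moser product, composition and commutator estimates \cite[Chapter 2]{Ma}. In particular, let $\|W\|_{L^\infty}\le1$, and let $\Pi$ be a bounded function times a product of at least two factors $\p^{\alpha}W_i$, of total order $\ell\ge1$. Undifferentiated factors are allowed. Then
\begin{equation}\label{moser}
\|\Pi\|\lesssim\|W\|_{L^\infty}\|\nabla^\ell W\| .
\end{equation}

\begin{lemma}\label{calc}
In $\R^2$ we have, for every $t\ge0$,
\begin{gather}
\|f\|_{L^\infty}^2\lesssim\log(e+t)\|\nabla f\|_{H^{3/2}}^2+(1+t)^{-2}\|f\|^2,\label{logineq}\\
\|fg\|_{\ell^1L^\infty}\lesssim\|f\|_{H^{3/2}}\|g\|_{H^{3/2}},\label{amalg}\\
\|\p_2\Delta^{-1}f\|_{L^\infty}\le\tfrac12\|f\|_* .\label{BS}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{logineq}, split $\int|\hat f|\,d\xi$ at $|\xi|=(1+t)^{-1}$ and at $|\xi|=1$, and apply the Cauchy--Schwarz inequality. Next, \eqref{amalg} follows from $\sum_z\|f\|_{L^\infty(C_z)}^2\lesssim\|f\|_{H^{3/2}}^2$. Finally, the kernel $x_2/(2\pi|x|^2)$ has norm $1/2$ in $L^1(dx_1)$ for every $x_2\neq0$, which gives \eqref{BS}.
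\end{proof}

The next lemma is used in the proofs of both theorems.

\begin{lemma}\label{entropy}
Let $\rho,u$ be Lipschitz on $[0,T]\times\R^2$, with $\rho_t+\dv(\rho u)=0$, $\frac12\le\rho\le2$ and $|u|\le A$. Let $b$ be bounded, with $\int_0^T\|b\|_{L^\infty}^2dt\le1$. Suppose that $q\in C([0,T];H^1)$ solves
\begin{equation}\label{qeq}
(\rho q)_t+\dv(\rho uq)=\p_1(\p_1q+bq)+S,
\end{equation}
and put $m=\|q(0)\|_{\ell^1L^\infty}+\int_0^T\|S\|_{\ell^1L^\infty}dt$. Then, with constants depending only on $A$,
\[
\|q(t)\|_{L^1}\lesssim m,\qquad\int_0^t\|q\|_*^2\,d\tau\lesssim m^2\log(e+t),\qquad 0\le t\le T .
\]
\end{lemma}

\begin{proof}
Add $\eta\p_2^2q$, $0<\eta\le1$, to the right side of \eqref{qeq}. By the $L^2$ energy estimate, the solutions $q^\eta$ with the same data converge to $q$ in $C([0,T];L^2)$. By Fatou's lemma it suffices to bound $q^\eta$ uniformly in $\eta$.

Let $f=f_{s,z}\ge0$ solve the regularized equation with $S=0$ and $f(s)=\mathbf 1_{C_z}$. The mass $\int\rho f$ is constant and lies in $[\frac12,2]$. Testing with $\langle x-z\rangle=(1+|x-z|^2)^{1/2}$ gives
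\[
\frac d{dt}\int\rho f\langle x-z\rangle\lesssim1+\|b\|_{L^\infty},\qquad\text{so}\qquad\int\rho f\langle x-z\rangle\lesssim1+t .
\]
Apply $f\log f\ge-f\phi-e^{-\phi}$ with $\phi=\langle x-z\rangle/(1+t)+2\log(1+t)$. This yields
\[
\int\rho f\log f\ge-C\log(e+t).
\]
On the other hand, the entropy vanishes at time $s$, and
\[
\frac d{dt}\int\rho f\log f\le-\int\frac{|\p_1f|^2}f-\int b\,\p_1f\le-\frac12\int\frac{|\p_1f|^2}f+\frac12\|b\|_{L^\infty}^2\int f .
\]
Hence $\int_s^t\int|\p_1f|^2/f\lesssim\log(e+t)$. Since $\|f\|_*^2\le\|\p_1f\|_{L^1}^2\le\int f\int|\p_1f|^2/f$, we obtain
\[
\int_s^t\|f_{s,z}\|_*^2\,d\tau\lesssim\log(e+t)
\]
uniformly in $s,z,\eta$. Duhamel's formula and positivity give
\[
|q^\eta(t)|\le\sum_z\Big(\|q(0)\|_{L^\infty(C_z)}f_{0,z}(t)+2\int_0^t\|S(s)\|_{L^\infty(C_z)}f_{s,z}(t)\,ds\Big).
\]
Both estimates now follow from Minkowski's inequality.
\end{proof}

\section{Global existence of solutions to the compressible system}\label{S3}

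Set
\[
r=\log\rho,\quad W=(r,u),\quad d=\dv u,\quad G=(\p_1u,d),\quad V=\p_1^2u+\lambda\nabla d .
\]
The components of $\nabla u_2$ are linear combinations of those of $G$. Let $h'(r)=P'(e^r)$. Then \eqref{CNS} becomes
\begin{equation}\label{sys}
r_t+d=-u\cdot\nabla r,\qquad u_t+\nabla r-V=N,
\end{equation}
where
\[
N=-u\cdot\nabla u-(h'(r)-1)\nabla r+(e^{-r}-1)V .
\]
The usual energy method for hyperbolic--parabolic systems gives a unique local solution in $H^3$ (cf.~\cite{Ka} and \cite[Section 3]{FHWW}). It extends, and keeps any higher regularity, as long as its $H^3$ norm stays finite. Mollifying the data increases $\varepsilon$ by at most a bounded factor. It is therefore enough to prove the estimates for $H^\infty$ solutions.

Define
\[
\Lambda^2=\|\nabla r\|_{H^{3/2}}^2+\|G\|_{H^{5/2}}^2,\qquad K=\|W\|_{L^\infty}^2+\Lambda^2,
\]
and, for $k=2,3$,
\[
F_k=\|\nabla W\|_{H^{k-1}}^2,\qquad D_k=\|\nabla^2r\|_{H^{k-2}}^2+\|\nabla G\|_{H^{k-1}}^2 .
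\]
We make the \emph{a priori} assumption
\begin{equation}\label{boot}
\sup_{0\le t\le T}\|W\|_{H^{5/2}}^2+\int_0^T\Lambda^2\,dt\le\delta^2,\qquad\delta=M\varepsilon .
\end{equation}
Here $M$ is a large constant and $\delta$ is small. Implicit constants do not depend on $M$ or $T$. By Sobolev embedding,
\begin{equation}\label{emb}
\|W\|_{W^{1,\infty}}\lesssim\delta,\qquad\|\nabla r\|_{L^\infty}+\|\nabla^2r\|_{L^4}+\|\nabla G\|_{L^\infty}\lesssim\Lambda .
\end{equation}

\begin{lemma}\label{supnorm}
Under \eqref{boot}, for $0\le t\le T$,
\[
\|\omega(t)\|_{L^1}\lesssim\delta,\qquad\int_0^tK\,d\tau\lesssim\delta^2\log(e+t).
\]
\end{lemma}

\begin{proof}
We have $\omega_t+\dv(u\omega)=\curl(e^{-r}V)$ and $\curl V=\p_1^2\omega$. Hence $q=\omega/\rho$ solves \eqref{qeq} with
\[
b=\p_1r,\qquad S=e^{-r}\big(\p_1r\,\p_1\omega-\p_1r\,V_2+\p_2r\,V_1\big).
\]
Since $|S|\lesssim|\nabla r||\nabla G|$, \eqref{amalg} gives $\|S\|_{\ell^1L^\infty}\lesssim\Lambda^2$. Also $\|b\|_{L^\infty}\lesssim\Lambda$. So Lemma \ref{entropy} applies with $m\lesssim\varepsilon+\delta^2\lesssim\delta$, and the first estimate follows.

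Write $u_1=-\p_2\Delta^{-1}\omega+\p_1\Delta^{-1}d$. The first term is controlled by \eqref{BS} and Lemma \ref{entropy}. Each of the functions $\p_1\Delta^{-1}d$, $u_2$ and $r$ has $L^2$ norm $O(\delta)$, and its gradient has $H^{3/2}$ norm $O(\Lambda)$. We bound these three functions by \eqref{logineq} and \eqref{boot}.
\end{proof}

\begin{lemma}\label{energy}
Under \eqref{boot}, for $k=2,3$ there is a functional $\mathcal F_k$, comparable to $F_k$, such that
\begin{equation}\label{star}
\frac d{dt}\mathcal F_k+cD_k\le CK\mathcal F_k .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ and write
\[
\mathcal R=(KFD)^{1/2}+KF+\delta D .
\]
By \eqref{moser}, \eqref{emb} and the product estimate for $(e^{-r}-1)V$,
\begin{equation}\label{Nest}
\|N\|_{H^{k-1}}+\|u\cdot\nabla r\|_{H^{k-1}}\lesssim(KF)^{1/2}+\delta D^{1/2}.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{All derivatives except $\p_2^ju_1$.}
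Let $1\le|\alpha|\le k$. We have
\begin{equation}\label{er}
\frac12\frac d{dt}\|\p^\alpha r\|^2=-\langle\p^\alpha d,\p^\alpha r\rangle+O(\mathcal R).
\end{equation}
For $|\alpha|=1$, move the derivative off $u\cdot\nabla r$ and use \eqref{Nest}. For $|\alpha|\ge2$, the commutator estimate bounds $|\langle\p^\alpha(u\cdot\nabla r),\p^\alpha r\rangle|$ by
\[
C\big(\|\nabla u\|_{L^\infty}\|\nabla^{|\alpha|}r\|+\|\nabla r\|_{L^\infty}\|\nabla^{|\alpha|}u\|\big)\|\p^\alpha r\|\lesssim\mathcal R .
\]
If $i=2$ or $\alpha_1\ge1$, then $\|\nabla\p^\alpha u_i\|\lesssim D^{1/2}$. Moving one derivative off $N$ and using \eqref{Nest}, we obtain
\begin{equation}\label{eu}
\frac12\frac d{dt}\|\p^\alpha u_i\|^2=\langle\p^\alpha(V_i-\p_ir),\p^\alpha u_i\rangle+O(\mathcal R).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{The derivatives $\p_2^ju_1$.}
Put $v=u_1$, $Z=\rho^{-1}\p_2$ and $\beta_j=Z^jv$. We claim that, for $1\le j\le k$,
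\begin{equation}\label{ebeta}
\frac12\frac d{dt}\int\rho\beta_j^2=\langle\p_2^j(V_1-\p_1r),\p_2^jv\rangle+O(\mathcal R).
\end{equation}

First, for any smooth function $a$ with $a(0)=1$,
\begin{align}
\|a(r)\beta_j-\p_2^jv\|&\lesssim\|W\|_{L^\infty}F^{1/2},\label{b1}\\
\|\p_1(a(r)\beta_j)-\p_1\p_2^jv\|&\lesssim(KF)^{1/2}+\delta D^{1/2}.\label{b2}
\end{align}
Estimate \eqref{b1} is a case of \eqref{moser}. Up to bounded factors, the terms in \eqref{b2} are
\[
r\,\p_1\p_2^jv,\qquad\nabla r\,\nabla^lv\ (1\le l\le j),\qquad\nabla^2r\,\nabla^lv\ (1\le l\le j-1),
\]
and, if $j=3$, also $\nabla^3r\,\nabla v$. The first and the last are $O(\delta D^{1/2})$ in $L^2$. The others are $O(\Lambda F^{1/2})$, by \eqref{emb} and $H^1\subset L^4$.

Let $D_t=\p_t+u\cdot\nabla$. The continuity equation gives
\[
D_tZ=ZD_t+\p_1v\,Z-\beta_1\p_1,\qquad Z\p_1=\p_1Z+\p_1r\,Z .
\]
The purpose of $Z$ is that $d$ does not appear in these commutators. With
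\[
\Psi=\p_1v+\lambda d,\qquad f=D_tv=e^{-r}\p_1\Psi-h'(r)\p_1r,
\]
and $\beta_0=v$, we find for $j=1,2,3$ that
\begin{equation}\label{betaeq}
D_t\beta_j=Z^jf+(j-1)\big(\p_1v\,\beta_j-\beta_1\p_1\beta_{j-1}\big).
\end{equation}
We multiply \eqref{betaeq} by $\rho\beta_j$ and integrate. Since $\p_2\beta_{j-1}=\rho\beta_j$, integration by parts gives
\begin{align*}
\int\rho\,\p_1v\,\beta_j^2&=-\int v\beta_j\big(\p_1(\rho\beta_j)+\rho\,\p_1\beta_j\big),\\
\int\rho\beta_1\p_1\beta_1\,\beta_2&=-\frac12\int\beta_1^2\,\p_1(\rho\beta_2),\\
\int\rho\beta_1\p_1\beta_2\,\beta_3&=-\int\beta_1\beta_2\,\p_1(\rho\beta_3)+\frac13\int\p_1\rho\,\beta_2^3 .
\end{align*}
The last line occurs only for $k=3$. By \eqref{moser}, the products $v\beta_j$, $\beta_1^2$ and $\beta_1\beta_2$ are $O((KF)^{1/2})$ in $L^2$. By the Gagliardo--Nirenberg inequalities,
\[
\|\beta_2\|_{L^3}^3\lesssim\|\nabla^2W\|_{L^3}^3+\|\nabla W\|_{L^6}^6\lesssim\|W\|_{L^\infty}\|\nabla^3W\|^2 .
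\]
In view of \eqref{b2} and \eqref{emb}, all three integrals are $O(\mathcal R)$.

Next,
\[
Z^jf=e^{-(j+1)r}\p_1\p_2^j\Psi-e^{-jr}h'(r)\p_1\p_2^jr+R_j .
\]
Up to bounded factors, $R_j$ consists of the terms
\begin{gather*}
\nabla r\,\nabla^l\Psi\ (1\le l\le j),\qquad\nabla^2r\,\nabla^l\Psi\ (1\le l\le j-1),\qquad\nabla r\,\nabla^lr\ (1\le l\le j),
\end{gather*}
and, if $j=3$, also $\nabla^3r\,\nabla\Psi$ and $\nabla^2r\,\nabla^2r$. By \eqref{emb} and $\|\nabla r\|_{L^4}^2\lesssim\|\nabla r\|\|\nabla^2r\|$, we have $\|R_j\|\lesssim\Lambda D^{1/2}$. Therefore
\[
\int\rho\beta_jZ^jf=\langle\p_1\p_2^j\Psi,e^{-jr}\beta_j\rangle-\langle\p_1\p_2^jr,e^{(1-j)r}h'(r)\beta_j\rangle+O(\mathcal R).
\]
In both brackets the second entry can be replaced by $\p_2^jv$, at the cost $O(\mathcal R)$. In the first bracket, and in the second when $j\ge2$, integrate by parts in $x_1$ and use \eqref{b2}. In the second bracket with $j=1$, use \eqref{b1}. Since $V_1=\p_1\Psi$, this proves \eqref{ebeta}.

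\smallskip
\noindent\textbf{Step 3.} \emph{Dissipation of the density.}
In the sum of \eqref{er}, \eqref{eu} and \eqref{ebeta}, the pressure and divergence terms cancel. The remaining linear terms add up to
\[
-\sum_{1\le|\alpha|\le k}\big(\|\p^\alpha\p_1u\|^2+\lambda\|\p^\alpha d\|^2\big)\le-c\|\nabla G\|_{H^{k-1}}^2 .
\]
As in \cite{MN,FHWW}, we now use the identity
\begin{equation}\label{cross}
\begin{aligned}
\frac d{dt}\langle\p^\alpha u,\nabla\p^\alpha r\rangle+\|\nabla\p^\alpha r\|^2
={}&\langle\p^\alpha(V+N),\nabla\p^\alpha r\rangle\\
&+\langle\p^\alpha d,\p^\alpha(d+u\cdot\nabla r)\rangle .
\end{aligned}
\end{equation}
For $1\le|\alpha|\le k-1$, \eqref{Nest} bounds the right side by
\[
\tfrac12\|\nabla\p^\alpha r\|^2+C\|\nabla G\|_{H^{k-1}}^2+C\mathcal R .
\]
Let $\mathcal F_k$ be the sum of the energies in \eqref{er}, \eqref{eu} and \eqref{ebeta}, plus a small fixed multiple of $\sum_{1\le|\alpha|\le k-1}\langle\p^\alpha u,\nabla\p^\alpha r\rangle$. By \eqref{b1}, $\mathcal F_k$ is comparable to $F_k$. We have shown that $\frac d{dt}\mathcal F_k+cD\lesssim\mathcal R$. For small $\delta$, Young's inequality gives \eqref{star}.
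\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{supnorm} and \ref{energy} give
\begin{equation}\label{gron}
F_k(t)+\int_s^tD_k\,d\tau\lesssim(e+t)^{C\delta^2}F_k(s),\qquad0\le s\le t\le T .
\end{equation}
In particular,
\begin{equation}\label{top}
F_3(t)+\int_0^tD_3\,d\tau\lesssim\varepsilon^2(e+t)^{C\delta^2}.
\end{equation}

Let $1\le t\le T$. By Lemma \ref{supnorm} there is $s\in(t/2,t)$ with $K(s)\lesssim\delta^2t^{-1}\log(e+t)$. Since $H^{5/2}\subset C^{1,1/2}$, we have $\|\nabla u\|_{L^\infty}\lesssim\delta^{2/3}\|u\|_{L^\infty}^{1/3}$. Thus, at time $s$,
\[
\|\nabla W\|^2\lesssim\Lambda^2+\|\omega\|_{L^1}\|\omega\|_{L^\infty}\lesssim K+\delta^{5/3}K^{1/6}\lesssim\delta^2t^{-1/7}.
\]
Now use $F_2\lesssim\|\nabla W\|F_3^{1/2}$ at time $s$, together with \eqref{top}, and apply \eqref{gron} with $k=2$. For small $\delta$ we obtain
\begin{equation}\label{low}
F_2(t)+\int_t^{\min(2t,T)}D_2\,d\tau\lesssim\delta\varepsilon\,t^{-1/15}.
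\end{equation}
Times $t\le1$ are covered by \eqref{top}. By interpolation,
\[
\|\nabla W\|_{H^{3/2}}^2\lesssim(F_2F_3)^{1/2},\qquad\Lambda^2\lesssim\|\nabla r\|^2+\|G\|^2+(D_2D_3)^{1/2}.
\]
Combining \eqref{top} with \eqref{low} and summing over dyadic time intervals, we find
\begin{equation}\label{mid}
\begin{gathered}
\|\nabla W(t)\|_{H^{3/2}}^2\lesssim\delta\varepsilon(1+t)^{-1/32},\\
\int_0^T\big(D_2+(D_2D_3)^{1/2}+KF_2\big)\,dt\lesssim\delta\varepsilon .
\end{gathered}
\end{equation}

It remains to treat the lowest order. The physical energy identity for \eqref{CNS} gives
\[
\sup_{0\le t\le T}\|W\|^2+\int_0^T\|G\|^2dt\lesssim\varepsilon^2 .
\]
From \eqref{cross} with $\alpha=0$ and \eqref{Nest} with $k=2$,
\[
\frac d{dt}\langle u,\nabla r\rangle+\frac12\|\nabla r\|^2\lesssim\|G\|^2+D_2+KF_2 .
\]
Hence $\int_0^T\|\nabla r\|^2dt\lesssim\delta\varepsilon$. Altogether, the left side of \eqref{boot} is at most $C\delta\varepsilon=C\delta^2/M$. Fix $M\ge2C$ and then take $\varepsilon_0$ small. By continuity, \eqref{boot} holds on the whole interval of existence, and by \eqref{top} this interval is $[0,\infty)$. The stated bounds follow from \eqref{boot}, \eqref{top} and \eqref{mid}.

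For \eqref{INS}, take $r=d=0$, so that $b=S=0$ and $\beta_j=\p_2^ju_1$. In \eqref{eu} and \eqref{ebeta}, the term $\p_ir$ is replaced by $\p_ip$. For each $\alpha$ its contribution vanishes after summation over $i$. The identity \eqref{cross} is not needed, and the rest of the proof is unchanged.
\end{proof}

\section{Large-time behavior on the symmetry axis}\label{S4}

From now on we write $(x,y)$ for $(x_1,x_2)$, and $u$ is the solution of \eqref{INS} with data as in Theorem \ref{thm2}. Constants may depend on $\omega_0$.

The equation $\omega_t+\dv(u\omega)=\p_1^2\omega$ does not increase any $L^\sigma$ norm. Hence $u$ is bounded, and $u\in C([0,\infty);H^m)$ for all $m$, as for the Euler equations. The energy and enstrophy identities give
\begin{equation}\label{ids}
\frac d{dt}\|u\|^2=-2\|\p_1u\|^2,\qquad\|\omega(t)\|^2+2\int_0^t\|\p_1\omega\|^2d\tau=\|\omega_0\|^2 .
\end{equation}
By uniqueness, $u_1$ is even in $y$, while $u_2$ and $\omega$ are odd.

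The vorticity equation is the Fokker--Planck equation of the diffusion
\begin{equation}\label{sde}
dX=u_1(t,X,Y)\,dt+\sqrt2\,dB,\qquad dY=u_2(t,X,Y)\,dt ,
\end{equation}
where $B$ is a standard Brownian motion. Since $u_2(t,x,0)=0$, this diffusion preserves both half-planes. So if its initial density is $\Gamma^{-1}\omega_0\mathbf 1_{\{y>0\}}$, then its density at time $t$ is $\Gamma^{-1}\omega(t)\mathbf 1_{\{y>0\}}$. In particular $\omega\ge0$ for $y>0$, the integral $\int_{\{y>0\}}\omega=\Gamma$ is conserved, and $\omega(t)$ has finite moments. Set
\[
U(t,x)=u_1(t,x,0),\qquad p_0(t,x)=p(t,x,0).
\]
Then
\begin{equation}\label{burgers}
U_t+UU_x+\p_xp_0=U_{xx}.
\end{equation}

\begin{lemma}\label{pressure}
We have $\int_0^\infty\|p_0(t)\|_{L^2(\R)}\,dt<\infty$.
\end{lemma}

\begin{proof}
The Biot--Savart kernel is antisymmetric, so $\frac d{dt}\int y\omega=\int u_2\omega=0$. Thus $\int|y\omega|=\int y\omega$ is constant. The stream function $\psi=-\int_0^yu_1\,dy'$ satisfies $\Delta\psi=\omega$. Therefore
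\begin{equation}\label{impulse}
\|u\|^2=-\int\psi\omega\le\|u_1\|_{L^\infty}\int|y\omega_0| .
\end{equation}
Apply \eqref{BS} and Lemma \ref{entropy} with $\rho=1$ and $b=S=0$. Since $\|u\|$ is nonincreasing,
\[
t\|u(t)\|^4\lesssim\int_0^t\|u_1\|_{L^\infty}^2d\tau\lesssim\log(e+t).
\]
Hence $\|u(t)\|^2\lesssim(1+t)^{-1/3}$.

The divergence constraint gives
\[
p=-u_2^2+(-\Delta)^{-1}\big[\p_1^2(u_1^2-u_2^2)+2\p_1\p_2(u_1u_2)\big].
\]
After a Fourier transform in $x$, the operator $(-\Delta)^{-1}$ has kernel $e^{-|\xi||y|}/(2|\xi|)$. As $u_2=0$ on the axis,
\[
\|p_0\|_{L^2(\R)}\lesssim\int_\R\|\p_1(u\otimes u)(\cdot,y)\|_{L^2(\R)}\,dy\lesssim\|u\|^{1/2}\|\p_1u\|^{3/2}.
\]
By \eqref{ids} and H\"older's inequality,
\[
\int_t^{2t}\|p_0\|_{L^2(\R)}\,d\tau\lesssim t^{1/4}\|u(t)\|^2\lesssim t^{-1/12}.
\]
This is summable over dyadic $t\ge1$.
\end{proof}

Let $\gamma(z)=(2\pi)^{-1/2}e^{-z^2/2}$, $Q(z)=\int_z^\infty\gamma$ and $a=e^{-\Gamma/2}$. Define
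\[
H_\Gamma=\frac{(1-a)\gamma}{a+(1-a)Q},\qquad
U^*(t,x)=\sqrt{\frac2{1+t}}\,H_\Gamma\Big(\frac x{\sqrt{2(1+t)}}\Big),
\]
and
\[
\kappa(\Gamma)=\frac12\int_\R H_\Gamma^2\,\gamma\,dz .
\]
The function $H_\Gamma$ is bounded and Lipschitz, and $U^*$ is the diffusion wave of mass $\Gamma$.

\begin{lemma}\label{wave}
The function $\Phi(t,x)=\int_{-\infty}^xU\,dx'$ satisfies $0\le\Phi\le\Gamma$ and
\begin{equation}\label{Phi}
\Phi_t=U_x-\tfrac12U^2-p_0 .
\end{equation}
Moreover, $\int_0^\infty t^{-1/2}\|U-U^*\|_{L^2(\R)}^2\,dt<\infty$.
\end{lemma}

\begin{proof}
By the Biot--Savart law and oddness,
\[
U(t,x)=\frac1\pi\int_{\{y'>0\}}\frac{y'\,\omega(t,x',y')}{(x-x')^2+y'^2}\,dx'dy' .
\]
So $U\ge0$, $\int U\,dx=\Gamma$, and $U(0,x)=O(x^{-2})$ as $|x|\to\infty$. Integrating \eqref{burgers} gives \eqref{Phi}.

The Cole--Hopf variable $\theta=e^{-\Phi/2}$ takes values in $[a,1]$ and solves $\theta_t=\theta_{xx}+\frac12p_0\theta$. The function
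\[
\Theta=a+(1-a)Q\big(x/\sqrt{2(1+t)}\big)
\]
solves the heat equation, and $U^*=-2\Theta_x/\Theta$. The difference $w=\theta-\Theta$ satisfies $w_t=w_{xx}+\frac12p_0\theta$, with $w(0)\in L^2(\R)$. By Lemma \ref{pressure} and the energy estimate,
\[
\sup_{t\ge0}\|w\|_{L^2(\R)}^2+\int_0^\infty\|w_x\|_{L^2(\R)}^2dt<\infty .
\]
Finally, $|U-U^*|\lesssim|w_x|+(1+t)^{-1/2}|w|$, and $\|U-U^*\|_{L^2(\R)}$ is bounded for $t\le1$. The last assertion follows.
\end{proof}

\begin{lemma}\label{kappa}
There is $\Gamma_0>0$ such that $\kappa(\Gamma)\ge0.535$ for all $\Gamma\ge\Gamma_0$.
\end{lemma}

\begin{proof}
As $\Gamma\to\infty$, $H_\Gamma$ increases to $H=\gamma/Q$, which has at most linear growth. So $\kappa(\Gamma)$ increases to $\kappa_\infty=\frac12\int H^2\gamma$. We have $H'=H^2-zH$ and $\int H'\gamma=\int zH\gamma$. It follows that $\int zH\gamma=\kappa_\infty$. Bessel's inequality for the orthonormal pair $1,z$ in $L^2(\gamma\,dz)$ gives
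\[
2\kappa_\infty\ge\Big(\int H\gamma\Big)^2+\kappa_\infty^2 .
\]
Let $\zeta,\zeta'$ be independent standard Gaussian variables. Then $\int Q(1-Q)\,dz=\frac12\E|\zeta-\zeta'|=\pi^{-1/2}$. By symmetrization and the Cauchy--Schwarz inequality,
\[
\int H\gamma=\frac12\int\frac{\gamma^2}{Q(1-Q)}\ge\frac12\,\frac{(\int\gamma)^2}{\int Q(1-Q)}=\frac{\sqrt\pi}2 .
\]
Hence $(1-\kappa_\infty)^2\le1-\pi/4$, and so $\kappa_\infty>0.536$.
\end{proof}

\section{Nonlinear instability of the state of rest}\label{S5}

Fix $\Gamma\ge\Gamma_0$. Write $\kappa=\kappa(\Gamma)$ and choose $\kappa_1\in(\frac12,\kappa)$. The facts from stochastic calculus used below can be found in \cite{RY}.

\subsection{Paths that approach the axis}
We first remove the horizontal drift from \eqref{sde}. Under a probability $\mathbb Q$, let $(X_0,Y_0)$ have density $\Gamma^{-1}\omega_0\mathbf 1_{\{y>0\}}$, and let $B$ be an independent Brownian motion. Define
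\begin{equation}\label{free}
X_t=X_0+\sqrt2\,B_t,\qquad\frac{dY_t}{dt}=u_2(t,X_t,Y_t).
\end{equation}
Then $Y_t>0$ for all $t$.

\begin{lemma}\label{paths}
There is an event $\mathcal A$ with $\mathbb Q(\mathcal A)>0$ on which, as $t\to\infty$,
\[
|X_t|\le t^{1/2+o(1)},\qquad Y_t=t^{-\kappa+o(1)},
\]
and
\[
\int_0^tu_1(s,X_s,Y_s)^2\,ds=(4\kappa+o(1))\log t .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Integrable errors.}
Set
\[
A_1(t,x)=\|\p_2u_1(t,x,\cdot)\|_{L^2(\R)},\qquad A_2(t,x)=\|\p_1\p_2u_1(t,x,\cdot)\|_{L^2(\R)} .
\]
Then $\|A_1\|_{L^2(\R)}\le\|\omega\|$ and $\|A_2\|_{L^2(\R)}\le\|\p_1\omega\|$. Since $u_2(t,x,0)=0$ and $\p_2u_2=-\p_1u_1$, we have for $y>0$
\begin{equation}\label{taylor}
|u_1-U|\le y^{1/2}A_1,\qquad\Big|\frac{u_2}y+U_x\Big|\le y^{1/2}A_2 .
\end{equation}
Given $X_0$, the density of $X_t$ is at most $Ct^{-1/2}$. So for $g\in L^2(\R)$,
\[
\E\,g(X_t)^2\lesssim t^{-1/2}\|g\|_{L^2(\R)}^2,\qquad\E|g(X_t)|\lesssim t^{-1/4}\|g\|_{L^2(\R)} .
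\]
We combine this with Lemma \ref{pressure}, Lemma \ref{wave}, \eqref{ids} and $\kappa_1>1/2$. The random variable
\begin{equation}\label{err}
\int_0^\infty\Big(|U-U^*|^2+|p_0|+\frac{A_1^2}{(1+t)^{\kappa_1}}+\frac{A_2}{(1+t)^{\kappa_1/2}}\Big)(t,X_t)\,dt
\end{equation}
then has finite expectation. For the last term we use the Cauchy--Schwarz inequality in time. Thus \eqref{err} is almost surely finite.

\smallskip
\noindent\textbf{Step 2.} \emph{The mean compression rate.}
The process $e^{-\sigma/2}B_{e^\sigma}$ is a stationary ergodic Ornstein--Uhlenbeck process with standard Gaussian law. Also $X_t/\sqrt{2(1+t)}-B_t/\sqrt t\to0$ almost surely. By Birkhoff's theorem,
\[
\frac1{\log t}\int_0^tU^*(s,X_s)^2ds\longrightarrow2\int H_\Gamma^2\gamma=4\kappa\qquad\text{a.s.}
\]
By \eqref{err}, the same holds with $U$ in place of $U^*$. The law of large numbers for continuous martingales then gives $\int_0^tU(s,X_s)\,dB_s=o(\log t)$ almost surely. By It\^o's formula and \eqref{Phi},
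\[
d\Phi(t,X_t)=\big(2U_x-\tfrac12U^2-p_0\big)\,dt+\sqrt2\,U\,dB .
\]
Since $\Phi$ is bounded and \eqref{err} is finite, we conclude that
\begin{equation}\label{rate}
\int_0^tU_x(s,X_s)\,ds=(\kappa+o(1))\log t\qquad\text{a.s.}
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{Trapping near the axis.}
By \eqref{err}, \eqref{rate} and $\kappa_1<\kappa$, the random variable
\[
\mathcal M=\sup_{t\ge0}\Big(\kappa_1\log(1+t)-\int_0^tU_x(s,X_s)\,ds\Big)+\int_0^\infty\frac{A_2(s,X_s)}{(1+s)^{\kappa_1/2}}\,ds
\]
is almost surely finite. It is nonnegative and depends only on $(X_0,B)$. Since $\p_2\omega_0(0,0)>0$, we have $\omega_0>0$ on some rectangle $(-c,c)\times(0,c)$. By Fubini's theorem, the event $\mathcal A=\{Y_0<e^{-\mathcal M}\}$ has positive probability. We remove from it the null sets on which the preceding almost sure statements fail.

On $\mathcal A$, as long as $Y_s\le(1+s)^{-\kappa_1}$ for $s\in[0,t]$, \eqref{taylor} gives
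\[
\Big|\log\frac{Y_t}{Y_0}+\int_0^tU_x(s,X_s)\,ds\Big|\le\int_0^\infty\frac{A_2(s,X_s)}{(1+s)^{\kappa_1/2}}\,ds .
\]
This implies the strict inequality $Y_t<(1+t)^{-\kappa_1}$. By continuity, both estimates hold for all $t$. Now \eqref{rate} yields $Y_t=t^{-\kappa+o(1)}$.

By \eqref{taylor} and \eqref{err}, the difference $u_1(s,X_s,Y_s)-U(s,X_s)$ is square integrable on $(0,\infty)$. Together with Step 2, this gives the last assertion. The bound on $X_t$ follows from the law of the iterated logarithm.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Since $u_1$ is bounded,
\[
\mathcal Z_t=\exp\Big(\frac1{\sqrt2}\int_0^tu_1(s,X_s,Y_s)\,dB_s-\frac14\int_0^tu_1(s,X_s,Y_s)^2\,ds\Big)
\]
is a martingale. By Girsanov's theorem, under the measure $\mathcal Z_t\,d\mathbb Q$ the process \eqref{free} solves \eqref{sde} on $[0,t]$, with a new Brownian motion and the same initial law. Hence, for every Borel set $O\subset\{y>0\}$,
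\begin{equation}\label{rep}
\int_O\omega(t)\,dxdy=\Gamma\,\E\big[\mathcal Z_t\mathbf 1_O(X_t,Y_t)\big].
\end{equation}
By Lemma \ref{paths} and the law of large numbers for martingales, $\mathcal Z_t=t^{-\kappa+o(1)}$ almost surely on $\mathcal A$.

Fix $\eta>0$, and let
\[
O_t=\{|x|\le t^{1/2+\eta},\ 0<y\le t^{-\kappa+\eta}\}.
\]
For all large $t$, the event $\{(X_t,Y_t)\in O_t,\ \mathcal Z_t\ge t^{-\kappa-\eta}\}$ has probability at least $\mathbb Q(\mathcal A)/2$. So \eqref{rep} gives
\[
\int_{O_t}\omega(t)\,dxdy\ge c\,t^{-\kappa-\eta}.
\]
On the other hand, $\omega$ vanishes on the axis, so $|\omega(t,x,y)|\le y^{1/2}\|\p_2\omega(t,x,\cdot)\|_{L^2(\R)}$. Hence
\[
\int_{O_t}\omega(t)\,dxdy\lesssim t^{\frac14+\frac\eta2}\,t^{\frac32(-\kappa+\eta)}\,\|\p_2\omega(t)\| .
\]
It follows that $\|\p_2\omega(t)\|\ge c\,t^{\kappa/2-1/4-3\eta}$ for large $t$. By Lemma \ref{kappa}, $\kappa/2-1/4\ge0.0175>1/60$. Choosing $\eta$ small proves \eqref{growth}.

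It remains to make the data small. Take any $\omega_0$ satisfying the hypotheses, and for $L\ge1$ set
\[
\omega_0^L(x,y)=L^{-1}\omega_0(x/L,y).
\]
This vorticity satisfies the same hypotheses, with the same values of $\Gamma$ and $\int|y\omega_0|$. We have
\[
\|\omega_0^L\|_{H^m}\lesssim L^{-1/2},\qquad\|\omega_0^L\|_{L^\sigma}\lesssim L^{1/\sigma-1},\qquad\|\omega_0^L\|_*\lesssim L^{-1}.
\]
By \eqref{BS} and \eqref{impulse}, the corresponding velocity satisfies $\|u_0^L\|^2\lesssim L^{-1}$. Thus $\|u_0^L\|_{H^m}+\|\omega_0^L\|_{L^\sigma}\to0$ as $L\to\infty$, and the proof is complete. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BJ} D. Bresch and P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{CW} C. Cao and J. Wu, Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation, \emph{Arch. Ration. Mech. Anal.} 208 (2013), 985--1004.

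\bibitem{CJ} K. Choi and I.-J. Jeong, Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole, \emph{Nonlinear Anal. Real World Appl.} 65 (2022), 103470.

\bibitem{DWXZ} B. Dong, J. Wu, X. Xu and N. Zhu, Stability and exponential decay for the 2D anisotropic Navier--Stokes equations with horizontal dissipation, \emph{J. Math. Fluid Mech.} 23 (2021), Paper 100.

\bibitem{FHWW} Z. Feng, G. Hong, Y. Wang and J. Wu, Global stability and anisotropic large-time behavior of the three-dimensional compressible Navier--Stokes equations with eddy diffusion, arXiv preprint, July 2026.

\bibitem{FHWW2} Z. Feng, G. Hong, Y. Wang and J. Wu, Global stability and nonlinear asymptotics for the three-dimensional compressible Navier--Stokes--Fourier system with horizontal shear viscosity, arXiv:2611.24332.

\bibitem{GW} T. Gallay and C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier--Stokes equation, \emph{Comm. Math. Phys.} 255 (2005), 97--129.

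\bibitem{GPWY} J. Gao, L. Peng, J. Wu and Z. Yao, Global uniform regularity and vanishing vertical viscosity limit for the compressible Navier--Stokes equations in the half-space, arXiv:2605.23233.

\bibitem{Ho} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.

\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic--parabolic composite type, with applications to the equations of magnetohydrodynamics}, Thesis, Kyoto University, 1983.

\bibitem{KS} A. Kiselev and V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.

\bibitem{LZZ} S. Liang, P. Zhang and R. Zhu, Deterministic and stochastic 2D Navier--Stokes equations with anisotropic viscosity, \emph{J. Differential Equations} 275 (2021), 473--508.

\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

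\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} 20 (1980), 67--104.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{PZ} M. Paicu and N. Zhu, Stability for the Navier--Stokes and incompressible porous media equations with only vertical dissipation on $\R^2$, arXiv:2611.23937.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SWZ} C. Shen, D. Wu and Y. Zhu, Global stability and decay for the 2D anisotropic Navier--Stokes equations with fractional horizontal dissipation, arXiv:2611.03224.

\bibitem{WWZ} Z. Wang, J. Wu and N. Zhu, Stability and decay for the 2D anisotropic Navier--Stokes equations with fractional horizontal dissipation on $\R^2$, arXiv:2601.16110.

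\end{thebibliography}

\end{document}
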